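\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Decision Procedure}

\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\CSP}[1]{\mathsf{\#CSP}(#1)}
\newcommand{\sP}{\#_p\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\title{From Shears to a Dichotomy\\ in Modular Counting CSP with Equations}
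\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Counting CSPs with complex weights have a complete and decidable complexity
classification. The corresponding problem modulo an integer is open. We
settle it for systems of equations: constraint languages that contain the
constants and the graph of a Mal'tsev operation. These include equations over
any finite group, ring, module or quasigroup, together with arbitrary further
constraints and weights. For every domain size and every finite commutative
ring of weights, the problem is computable in polynomial time or is
$\sP$-hard for a prime $p$ dividing the order of the ring. The criterion is
decidable. In particular, modulo a power of $p$, the solutions of a system of
equations over a nonabelian group $G$ can be counted in polynomial time if
$p$ divides the order of the center and $G$ has an abelian normal subgroup of
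$p$-power index. For every other nonabelian group the problem is hard.

The algorithm repeatedly splits the domain along a symmetry, which we call a
shear, and finishes with a quadratic sum. For hardness we adapt the
multiplicative-character method of Liu and Meng to characteristic $p$. An
identity valid on all instances then forces a class of characters to have size
divisible by $p$, and this yields a symmetry of the language or of a tensor
power. When there is no shear, either all weights are quadratic or the tables
of binary polymorphisms encode independent sets.
\end{abstract}

\section{Introduction}

The partition function of a counting constraint satisfaction problem is a sum
of products, so it can be evaluated in any commutative ring. In
characteristic zero its complexity is well understood. Bulatov~\cite{Bul13}
and Dyer and Richerby~\cite{DR13} classified the unweighted problems, and Cai
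and Chen~\cite{CC17} classified those with complex weights. Liu and
Meng~\cite{LM26} recently proved that the Cai--Chen criterion is decidable.

Much less is known modulo an integer. There are complete classifications for
the Boolean domain~\cite{Fab08,GHLX11} and, modulo a prime, for homomorphisms
to a graph~\cite{BK22}. For general constraints, Bulatov and
Kazeminia~\cite{BK25} identify two obstacles. Existential quantifiers cannot
be simulated, because the number of witnesses may be divisible by the modulus.
In addition, partition functions over finite fields are not understood.

We overcome both obstacles for systems of equations. A \emph{Mal'tsev
operation} is a ternary operation with $m(x,y,y)=m(y,y,x)=x$, such as
$xy^{-1}z$ in a group. Call a language $\cF$ \emph{equational} if it contains
the indicator of each constant $x=a$ and of the equation $m(x,y,z)=w$ for some
Mal'tsev operation $m$. The other functions of $\cF$ are arbitrary. Here $m$
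is a constraint, and we do not assume that it is a polymorphism. Every finite
group, ring, module or quasigroup has a Mal'tsev term, whose graph can be
written with uniquely determined auxiliary variables. Equations over these
algebras are therefore covered.

\begin{theorem}[Modular dichotomy]\label{thm:main}
Let $R$ be a finite commutative ring and $\cF$ an equational language with
values in $R$. Then $\CSP{\cF}$ is computable in polynomial time or is
$\sP$-hard for some prime $p$ dividing $|R|$. An algorithm determines which
case applies from the reductions of $\cF$ modulo the maximal ideals of $R$.
\end{theorem}

No relation between the modulus and the domain size is required. The tractable
side is also larger than in exact counting. On $\mathbb Z/4$, take linear
equations together with arbitrary constraints on the parities of the
variables. Deciding satisfiability can be NP-complete, yet the solutions can
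be counted modulo every fixed power of two. For groups the criterion is
explicit.

\begin{corollary}[Equations over groups]\label{cor:groups}
Let $G$ be a finite group and $M\ge2$. Call a prime $p$ \emph{good} if $G$ is
abelian, or if $p$ divides $|Z(G)|$ and $G$ has an abelian normal subgroup of
$p$-power index. Counting modulo $M$ the solutions of systems of equations
with constants over $G$ takes polynomial time if every prime divisor of $M$ is
good. It is $\sP$-hard for every prime divisor $p$ of $M$ that is not good.
\end{corollary}

Thus parity counting is hard over $S_3$ and easy over
$S_3\times\mathbb Z/2$. Over a field the constants can be dropped.

\begin{corollary}[Languages without constants]\label{cor:noconst}
Let $K$ be a finite field of characteristic $p$. Let $\cF$ be a finite set of
$K$-valued functions on one domain that contains the indicator of the graph of
a Mal'tsev operation. Then $\CSP{\cF}$ is computable in polynomial time or is
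$\sP$-hard, and the criterion is decidable.
\end{corollary}

We do not classify languages that cannot express a Mal'tsev operation. That
problem remains open, and Section~\ref{sec:conclusion} shows that it needs a
different criterion.

\paragraph{From a shear to smaller domains.}
A shear is a binary operation $b$ that turns every solution $y$ of an instance
into a symmetry $x\mapsto b(x,y)$ of order dividing $p$. We cannot search for
$y$, since that may be NP-hard. The Mal'tsev equation, however, makes the
candidate symmetries a coset in a permutation group, which we can compute. If
the coset is large, the partition function vanishes. If it is small, each of
its members confines the variables to smaller domains
(Section~\ref{sec:algorithm}).

\paragraph{From polymorphisms to independent sets.}
Suppose $m$ fails to preserve some generated support. We use the tables of
binary polymorphisms as the values of new variables. A minimal idempotent
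among these tables gives a set $P_0\sqcup P_1$ with $|P_0|=|P_1|$, and a
constraint that forbids exactly the pairs in $P_1\times P_1$. Its auxiliary
variables are determined by the Mal'tsev equation, so nothing cancels. This
encodes independent sets unless $p$ divides $|P_0|$
(Section~\ref{sec:polymorphisms}).

\paragraph{From identities on all instances to symmetries.}
Liu and Meng~\cite{LM26} regard monomials in generated values as characters
under gluing. They realize these characters in tensor powers and use linear
independence to test an identity on all instances. We use the argument in the
other direction, to extract a symmetry from an identity known to hold. If $p$
divides $|P_0|$, a certain sum vanishes for all generated weights, and we
obtain a shear. If $m$ preserves all generated supports, certain partition
functions are never zero. Their $(|K|-1)$th tensor power then has value one on
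every instance, and this forces the weights to be quadratic
(Sections~\ref{sec:identities} and~\ref{sec:quadratic}).

\paragraph{Relation to earlier classifications.}
The decision problem for equations was classified by Goldmann and
Russell~\cite{GR02} for groups and by Larose and Z\'adori~\cite{LZ06} for a
class that includes all algebras with a Mal'tsev term. Exact counting over
groups and semigroups was treated in~\cite{NJ04,KLT06}. Among groups, only the
abelian ones are tractable for these problems. The recent Holant dichotomies
on all finite domains~\cite{Zho26,Liu26} concern characteristic zero.

The closest modular work is that of Bulatov and
Kazeminia~\cite{KB25,BK25}. They obtain partial classifications of unweighted
three-element and conservative structures modulo a prime, and leave the
remaining cases for odd primes open. Our shears are a weighted form of their
$p$-automorphic polynomials, and computing instance symmetries by a group CSP
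is their idea. What we add is that, for equational languages, this reduction
and quadratic sums account for all tractability, modulo every integer.

Several other tools are also borrowed. Passing to the fixed points of an
automorphism of order $p$ is due to Faben and Jerrum~\cite{FJ15}, and the
counting arguments behind it go back to Lov\'asz~\cite{Lov67}. Powers of
generated functions and variables for the values of a polymorphism are used
in~\cite{LM26}. Section~\ref{sec:polymorphisms} follows the pattern of
Fitting's lemma, and Proposition~\ref{prop:nowhere} uses a refinement argument
in the style of Chang, J\'onsson and Tarski~\cite{CJT64}.

\paragraph{Organization.}
Section~\ref{sec:prelim} states the criterion, and
Section~\ref{sec:algorithm} gives the algorithm.
Sections~\ref{sec:polymorphisms}--\ref{sec:quadratic} prove hardness and
complete Theorem~\ref{thm:main}. Section~\ref{sec:corollaries} derives the two
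corollaries.

\section{Problems and the tractability criterion}\label{sec:prelim}

Our reduction splits the domain, so we allow several sorts. A \emph{language}
over a ring $R$ has finitely many \emph{sorts}, which are disjoint nonempty
finite sets. It consists of a finite set $\cF$ of $R$-valued functions, each
defined on a product of sorts. An instance $I$ has variables, each assigned a
sort, and a multiset of constraints $(f;v_1,\ldots,v_r)$ of matching sorts.
Variables may repeat in a constraint. The problem $\CSP{\cF}$ asks for
\[
 Z(I)=\sum_{x}\ \prod_{(f;v_1,\ldots,v_r)}f(x_{v_1},\ldots,x_{v_r}).
\]
The class $\sP$ consists of the problems of counting accepting paths modulo
$p$. Hardness refers to polynomial-time Turing reductions.

An \emph{operation} is a family of operations, one on each sort. It acts on
tuples coordinatewise. The language is \emph{equational} if there is a
designated Mal'tsev operation $m$ such that, for each sort, $\cF$ contains the
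indicators of all singletons and of the graph of $m$.

Throughout, $K$ is a finite field of characteristic $p$, and $N=|K|-1$. For a
function on an abelian group, write $\partial_hf(x)=f(x+h)/f(x)$ where this is
defined. The next two definitions concern an equational language over $K$.

\begin{definition}\label{def:quadratic}
The language is \emph{quadratic} if each sort is an abelian group with
$m(x,y,z)=x-y+z$, and every nonzero $f\in\cF$ has the following form. Its
support is a coset of a subgroup $V$, and
$\partial_a\partial_b\partial_cf=1$ on the support for all $a,b,c\in V$.
\end{definition}

\begin{definition}\label{def:shear}
A \emph{shear} is a binary operation $b$, other than the first projection,
with the following properties. Write $\pi_y(x)=b(x,y)$.
\begin{enumerate}
\item Each $\pi_y$ is a permutation, and
$\pi_y^p=(\pi_y\pi_z^{-1})^p=\id$ for all $y,z$ of the same sort.
\item $f(b(x,y))=f(x)$ for all $f\in\cF$, all tuples $x$, and all
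$y\in\supp f$.
\end{enumerate}
Put $y$ and $z$ in the same \emph{class} if $\pi_y=\pi_z$. The language
$\cF_b$ has the classes as its sorts. Its functions are the restrictions of
the functions of $\cF$ to products of classes.
\end{definition}

\begin{procedure}\label{proc}
If $\cF$ is quadratic, accept. Otherwise search for a shear. If there is none,
reject. If $b$ is one, replace $\cF$ by $\cF_b$ and repeat.
\end{procedure}

Each search is finite. By Lemma~\ref{lem:classes}, $\cF_b$ is equational and
has more sorts than $\cF$ on the same elements, so the procedure halts. All
our results hold for any choice of shears.

We use five known results.

\begin{fact}[Dedekind]\label{fact:dedekind}
Distinct characters from a monoid to a field, that is, multiplicative maps
sending the identity to $1$, are linearly independent.
\end{fact}

\begin{fact}[{\cite{Fab08}; see also \cite[Section~3]{GLS18}}]\label{fact:is}
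For every prime $p$, counting the independent sets of a graph modulo $p$ is
$\sP$-hard.
\end{fact}

\begin{fact}[\cite{FHL80,FV98}]\label{fact:coset}
Fix a finite group $\Gamma$ and an integer $r$. Suppose we are given
constraints on $\Gamma^n$, each requiring at most $r$ coordinates to lie in a
given coset of a subgroup. In polynomial time one can decide whether there is
a solution. If so, one can find a solution, and also generators and the order
of the subgroup of which the solution set is a coset.
\end{fact}

\begin{fact}[{\cite[Lemma~2.8]{Zho26}; compare \cite{CCL13}}]\label{fact:gauss}
Fix finitely many complex-valued functions on products of finite abelian
groups. Suppose each is zero or has the form in
Definition~\ref{def:quadratic}, with roots of unity as its nonzero values.
Then the partition function is exactly computable in polynomial time.
\end{fact}

\begin{fact}[\cite{Gum79}]\label{fact:gumm}
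A Mal'tsev operation that preserves its own graph equals $x-y+z$ for some
abelian group structure.
\end{fact}

\section{From shears to an algorithm}\label{sec:algorithm}

\subsection{The classes of a shear}

If a binary operation $b$ preserves the graph of $m$, then
\begin{equation}\label{eq:basic}
 b(x,w)=b\bigl(m(x,v,v),m(y,y,w)\bigr)=m\bigl(b(x,y),b(v,y),b(v,w)\bigr)
\end{equation}
for all $x,y,v,w$ of one sort. A shear preserves this graph. It also preserves
singletons, so $b(x,x)=x$.

\begin{lemma}\label{lem:classes}
Let $b$ be a shear, and let $u,w,y$ belong to one sort.
\begin{enumerate}
\item If $\pi_w$ and $\pi_y$ agree at one point, they are equal.
\item The class of $y$ is $\Fix(\pi_y)$, and it is closed under $m$.
\item $\pi_w\pi_y^{-1}\pi_u=\pi_{m(u,y,w)}$.
\end{enumerate}
The language $\cF_b$ is equational and has more sorts than $\cF$.
\end{lemma}

\begin{proof}
If $b(v,y)=b(v,w)$, then \eqref{eq:basic} gives $b(x,w)=b(x,y)$ for all $x$.
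This proves (1). Since $\pi_x(x)=x$, it follows that $\pi_y(x)=x$ exactly when
$\pi_x=\pi_y$. Each $\pi_y$ is an automorphism of $m$, so its fixed set is
closed under $m$. This proves (2).

Equation~\eqref{eq:basic} says that
$\pi_w\pi_y^{-1}(z)=m(z,b(v,y),b(v,w))$ for all $z$ and $v$. Taking
$z=b(x,u)$ and $v=x$ gives $b(x,m(u,y,w))$, which proves (3). Finally, some
$\pi_y$ is not the identity, so its class is a proper subset of its sort.
\end{proof}

The next lemma lets us carry hardness back through the procedure.

\begin{lemma}\label{lem:up}
For a shear $b$, the problem $\CSP{\cF_b}$ reduces to $\CSP{\cF}$.
\end{lemma}

\begin{proof}
Take an instance of $\cF_b$. If one of its constraints is identically zero,
return zero. Otherwise, enlarge each class to its original sort and each
constraint to its original function. Call the resulting instance $I$.

For a variable $v$, let $\rho_v$ be the permutation $\pi_y$ belonging to its
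class. Every constraint is nonzero at some tuple in the classes of its
variables. By Definition~\ref{def:shear}, the map
$(x_v)_v\mapsto(\rho_vx_v)_v$ therefore preserves the weight of every
assignment of $I$. Its orbits have size $1$ or $p$. Hence $Z(I)$ equals the
sum over the fixed assignments, which is the value of the given instance.
\end{proof}

\subsection{Evaluation over a local ring}

Let $R$ be a finite local ring with maximal ideal $\mathfrak m$ and residue
field $K$. Choose $k$ with $\mathfrak m^k=0$, so that $p^k=0$ in $R$. Since
$1+\mathfrak m$ is a $p$-group, reduction modulo $\mathfrak m$ has a
multiplicative section $\tau:K\to R$ with $\tau(0)=0$ and $\tau(1)=1$. For a
language $\cF$ over $K$, let $\cF^\tau$ consist of the functions
$\tau\circ f$.

\begin{lemma}\label{lem:step}
Let $b$ be a shear of $\cF$. An instance of $\cF^\tau$ can be evaluated in
polynomial time with fewer than $p^k$ queries to $\CSP{\cF_b^\tau}$.
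\end{lemma}

\begin{proof}
Given $I$, let $\Sigma$ be the set of tuples $\rho=(\rho_v)_v$ with two
properties. Each $\rho_v$ equals $\pi_y$ for some $y$ in the sort of $v$.
Each constraint function is invariant under applying the $\rho_v$ to its
arguments. By Lemma~\ref{lem:classes}(3), the maps $\pi_y$ on a sort form a
coset in its symmetric group. The invariance conditions define subgroups.
Thus $\Sigma$ is empty or is a coset $\Lambda\rho$, and
Fact~\ref{fact:coset} computes it.

If $x$ has nonzero weight, then $(\pi_{x_v})_v\in\Sigma$. Grouping the
assignments by this tuple gives
\[
 Z(I)=\sum_{\rho\in\Sigma}Z(I_\rho),
\]
where $I_\rho$ restricts each variable $v$ to the class $\Fix(\rho_v)$. Each
$I_\rho$ is an instance of $\cF_b^\tau$. If $|\Sigma|<p^k$, we query them all.

Suppose $|\Sigma|\ge p^k$. The coordinates of an element of $\Lambda$ have the
form $\pi_w\pi_y^{-1}$, so $\Lambda$ is a $p$-group and $p^k$ divides its
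order. By Lemma~\ref{lem:classes}(1), each such coordinate is the identity or
has no fixed point. Hence $\Lambda$ acts freely on the assignments, and it
preserves their weights. Therefore $Z(I)=0$.
\end{proof}

\begin{theorem}\label{thm:easy}
Let $\mathcal G$ be an equational language over the local ring $R$, and let
$\cF$ be its reduction modulo $\mathfrak m$. If Procedure~\ref{proc} accepts
$\cF$, then $\CSP{\mathcal G}$ is computable in polynomial time.
\end{theorem}

\begin{proof}
Write each function of $\mathcal G$ as $\tau\circ f$ plus an error with values
in $\mathfrak m$, and expand the product of the constraints. Terms with $k$ or
more error factors vanish. For each set of fewer than $k$ constraints,
enumerate the values of their variables and fix them with constants. This
leaves polynomially many instances of $\cF^\tau$.

Apply Lemma~\ref{lem:step} once for each step of the procedure. The number of
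steps does not depend on the instance, so we may assume that $\cF$ is
quadratic. Let $\gamma$ generate $K^\times$, and let $\zeta$ be a primitive
complex $N$th root of unity. Replace $\gamma$ by $\zeta$ in all weights, and
evaluate the instance in $\mathbb Z[\zeta]$ by Fact~\ref{fact:gauss}.

It remains to substitute $\tau(\gamma)$ for $\zeta$. We have
$\tau(\gamma)^N=1$. For a proper divisor $d$ of $N$, the cyclotomic value
$\Phi_d(\tau(\gamma))$ is nonzero modulo $\mathfrak m$ and hence is a unit.
Thus $\Phi_N(\tau(\gamma))=0$, and the substitution is a ring homomorphism.
\end{proof}

\section{From polymorphisms to independent sets}\label{sec:polymorphisms}

In Sections~\ref{sec:polymorphisms}--\ref{sec:quadratic}, $\cF$ is an
equational language over $K$.

\subsection{Tables as variables}

A function is \emph{generated} if it is obtained from an instance by keeping
some variables as arguments and summing over the others. Generated functions
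are closed under products, identification of variables, summation, and fixing
a variable to a constant. We may also substitute $m(x,y,z)$ for an argument,
since the new hidden variable has exactly one value. Adding finitely many
generated functions to $\cF$ does not change the complexity of $\CSP{\cF}$.

A set of tuples is \emph{definable} if its indicator is generated. The support
of a generated function $F$ is definable, by $F^N$. If the support is
$Y$, then $F^{2N-1}$ is the inverse of $F$ on $Y$.

A \emph{polymorphism} is an operation that preserves every definable set. It
satisfies $c(x,\ldots,x)=x$ and preserves the graph of $m$. We identify an
operation with its table of values, which is a point in a product of sorts.
Applying an operation coordinatewise to tables is composition.

\begin{lemma}\label{lem:tables}
For each $k$, the set $\cC_k$ of $k$-ary polymorphisms is definable.
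\end{lemma}

\begin{proof}
There are finitely many $k$-ary operations. For each one outside $\cC_k$,
choose a definable set that it does not preserve. Take one variable for each
table entry. For each chosen set $Y$ and every $k$ tuples of $Y$, require the
tuple of corresponding entries to lie in $Y$.
\end{proof}

Put $\cB=\cC_2$. For binary operations define
\[
 (ab)(x,y)=a(b(x,y),y),\qquad \bar a(x,y)=a(y,x),\qquad
 \one(x,y)=x,\qquad \zero(x,y)=y.
\]
Then $\cB$ is a finite monoid with identity $\one$ and zero $\zero$. For
orientation, if $a(x,y)=y+A(x-y)$ on an abelian group, this product is the
product of the linear maps $A$, and $\bar a$ corresponds to $1-A$.

Write $c[a,b]$ for the table $(x,y)\mapsto c(a(x,y),b(x,y))$, and apply $m$ to
tables entrywise. For $a,b,c,d\in\cB$ we have
\begin{equation}\label{eq:calculus}
\begin{aligned}
 c\,m(a,b,d)&=m(ca,cb,cd), &\qquad m(a,b,d)\,c&=m(ac,bc,dc),\\
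 \bar c&=m(\zero,c,\one), & c[a,b]&=m(ca,\zero,\bar cb).
\end{aligned}
\end{equation}
The first identity holds because $c$ preserves the graph of $m$, and the
second holds by definition. The last two are cases of \eqref{eq:basic}. In the
same way, every $t\in\cC_3$ satisfies
\begin{equation}\label{eq:minors}
 t(x,y,z)=m\bigl(t(x,z,z),\,z,\,t(z,y,z)\bigr).
\end{equation}
Thus $t$ is determined by its two \emph{minors} $a(x,z)=t(x,z,z)$ and
$b(y,z)=t(z,y,z)$. Write $S(a,b)$ if $a,b$ are the minors of a ternary
polymorphism, and put
\[
 J=\{a\in\cB:S(a,\one)\}.
\]
By \eqref{eq:minors}, $S(a,b)$ holds exactly when the table
$m(a(x,z),z,b(y,z))$ lies in $\cC_3$. Hence $S$ and $J$ are definable. In
particular, $\one\in J$ exactly when $m$ is a polymorphism.

\subsection{A ring of translations}

For $a\in J$, let $t_a(x,y,z)=m(a(x,z),z,y)$ be the polymorphism with minors
$a,\one$. For $a\in J$ and $c\in\cB$, define $a+c=m(a,\zero,c)$. This is $t_a$
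applied to the tables $\one,c,\zero$, so it belongs to $\cB$.

\begin{lemma}\label{lem:ring}
The following statements hold.
\begin{enumerate}
\item The relation $S$ is symmetric. If $S(a,b)$, then $S(ac,bd)$ and
$S(ca,cb)$ for all $c,d\in\cB$.
\item The set $J$ is an abelian group under $+$, and it acts on $\cB$ by
$c\mapsto a+c$. It is closed under multiplication by $\cB$ on both sides, and
multiplication distributes over $+$. Moreover,
$t_a(x,t_b(x,y,z),z)=t_{a+b}(x,y,z)$ for $a,b\in J$.
\item For $a\in J$ we have $\bar a=(-a)+\one$.
\item Every nilpotent element of $\cB$ lies in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $t$ have minors $a,b$. Use the polymorphisms $t(y,x,z)$,
$t(c(x,z),d(y,z),z)$ and $c(t(x,y,z),z)$.

For (2), the polymorphism $t_a(x,t_b(x,y,z),z)$ has minors $a+b,\one$. Hence
$a+b\in J$, and this polymorphism is $t_{a+b}$. Associativity and the action
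follow. The polymorphism $t_a(x,b(y,z),z)$ has minors $a,b$. Exchange $x$ and
$y$, apply \eqref{eq:minors}, and then put $y=x$. This gives $a+b=b+a$.

The second minor of $t_a(z,y,x)$ is $\one$, so this polymorphism is $t_{a'}$
for some $a'\in J$. By \eqref{eq:basic},
\[
 (a'+a)(x,z)=m\bigl(a(z,x),x,a(x,z)\bigr)=a(z,z)=z.
\]
Thus $a'=-a$. We have $ac\in J$ by (1). We have $ca\in J$ because
$c(t_a(x,y,z),y)$ has minors $ca,\one$. Distributivity follows from
\eqref{eq:calculus}.

For (3), equation~\eqref{eq:calculus} gives $a+\bar a=a[\one,\one]=\one$.

For (4), let $a$ be nilpotent and suppose $a(y,x)=a(y,x')$. By
\eqref{eq:basic},
\[
 a(x,x')=m\bigl(a(x,x),a(y,x),a(y,x')\bigr)=x.
\]
Hence $a^j(x,x')=x$ for all $j$. Taking $a^j=\zero$ gives $x'=x$. So every map
$\bar a(\cdot,y)$ is a permutation, and some power of $\bar a$ is an inverse
of $\bar a$ in $\cB$. The polymorphism $a(x,\bar a^{-1}(y,z))$ has minors
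$a,\one$.
\end{proof}

\subsection{A minimal idempotent}

We now find the independent-set constraint inside $S$.

\begin{proposition}\label{prop:nand}
Suppose $m$ is not a polymorphism. Then there is a definable set
$P=P_0\sqcup P_1\subseteq\cB$ with the following properties.
\begin{enumerate}
\item $P_0$ is a definable subgroup of $J$, and its elements are nilpotent.
\item $|P_0|=|P_1|$.
\item For $a,b\in P$, the relation $S(a,b)$ fails exactly when $a,b\in P_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By assumption, $S(\one,\one)$ fails. Among the idempotents $e$ for which
$S(e,e)$ fails, choose one with $|e\cB e|$ least. Put
$P=\{a\in\cB:ae=a\}$. The condition $ae=a$ identifies entries of the table
$a$, so $P$ is definable.

For $a\in P$, put $a^\dagger=\bar ae=a[\zero,e]=m(\zero,a,e)$, which lies in
$P$. Since $e[\zero,e]=m(\zero,e,e)=\zero$, we have
$a^{\dagger\dagger}=a[e,\zero]=a$. Also, by \eqref{eq:calculus},
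\begin{equation}\label{eq:split}
 m(a,\zero,a^\dagger)=a[e,e]=e.
\end{equation}

We first show that the monoid $e\cB e$ has no idempotent $d$ other than
$\zero$ and $e$. For such a $d$, equation~\eqref{eq:calculus} gives
\[
 ed^\dagger=d^\dagger,\qquad dd^\dagger=\zero,\qquad
 d^\dagger d^\dagger=d^\dagger,\qquad \bar dd^\dagger=d^\dagger.
\]
So $d^\dagger$ is an idempotent of $e\cB e$, and it differs from $e$ because
$de\ne\zero$. By minimality there are $t,t'\in\cC_3$ with minors $d,d$ and
$d^\dagger,d^\dagger$, respectively. Both minors of $d(t,t')$ equal
$d[d,d^\dagger]=m(d,\zero,d^\dagger)=e$. This contradicts the choice of $e$.

Every element of a finite monoid has an idempotent power. Hence each element
of $e\cB e$ is nilpotent or is invertible in $e\cB e$. Let $P_0$ consist of
the $a\in P$ with $ea$ nilpotent, and let $P_1$ consist of the others.

If $a\in P_0$, then $a^{j+1}=a(ea)^j$, so $a$ is nilpotent. By
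Lemma~\ref{lem:ring}, $a\in J$ and $S(a,b)$ holds for every $b$. If
$a,b\in P_1$ and $S(a,b)$, then $S(ea,eb)$. Multiplying on the right by the
inverses in $e\cB e$ gives $S(e,e)$, a contradiction. This proves (3). It also
gives $P_0=P\cap J$, which is definable and closed under addition. This proves
(1).

For (2), we show that the involution $\dagger$ exchanges $P_0$ and $P_1$. The
polymorphism $(x,y,z)\mapsto a(x,y)$ has minors $a,\bar a$. Thus
$S(a,a^\dagger)$ holds, and $a,a^\dagger$ are not both in $P_1$. If both were
in $P_0$, then \eqref{eq:split} would give $e\in J$, and hence $S(e,e)$.
\end{proof}

\section{Identities on all instances}\label{sec:identities}

Proposition~\ref{prop:nand} gives hardness unless $p$ divides $|P_0|$. To
handle that case, and to treat the weights, we study sums of generated
functions over subgroups of $J$.

\subsection{Second differences}

Let $\cT_k$ be the set of generated functions with support exactly $\cB^k$.
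It is a group under pointwise multiplication, and it is closed under
translation by $J^k$. A \emph{second difference} is a function
$\partial_a\partial_h\alpha$ on $J^k$, where $\alpha\in\cT_k$ and
$a,h\in J^k$. Multiplying by second differences cannot make a sum vanish.

\begin{lemma}\label{lem:second}
Let $\beta$ be a generated function supported in $(J^k)^n$, with
$\sum_v\beta(v)\ne0$. For all second differences $u_1,\ldots,u_\ell$ and all
indices $i_1,\ldots,i_\ell\in\{1,\ldots,n\}$,
\[
 \sum_v\beta(v)\prod_{j=1}^\ell u_j(v_{i_j})\ne0 .
\]
\end{lemma}

\begin{proof}
Write $u_j=\partial_{a_j}\partial_{h_j}\alpha_j$. For each $j$, introduce a
block of four parameters $c_{j1},\ldots,c_{j4}\in\cB^k$. The function
\[
 G(c)=\sum_v\beta(v)\prod_{j=1}^\ell
 \frac{\alpha_j(v_{i_j}+c_{j1})\,\alpha_j(v_{i_j}+c_{j2})}
      {\alpha_j(v_{i_j}+c_{j3})\,\alpha_j(v_{i_j}+c_{j4})}
\]
is generated. Its support contains every point at which each block has the
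form $(c,0,c,0)$ or $(c,0,0,c)$, since all the fractions are then $1$. Here
$0=(\zero,\ldots,\zero)$.

Start at the point $w$ whose $j$th block is $(a_j,0,a_j,0)$. Fix $j$ and a
coordinate $s\in\{1,\ldots,k\}$. Let $x$ have $\one$ in coordinate $s$ of the
first and fourth parameters of block $j$, and $\zero$ everywhere else. Both
$x$ and the all-$\zero$ point lie in $\supp G$. For $h\in J$, apply the
polymorphism $t_h$ to $x$, $w$ and the all-$\zero$ point. The result lies in
$\supp G$. It is $w$ with $h$ added in the two positions where $x$ has $\one$.

Repeating this for all $j$ and $s$, we reach the point with blocks
$(h_j+a_j,0,a_j,h_j)$. The value of $G$ there is the required sum.
\end{proof}

\subsection{Characters and shears}

Let $J_p$ be the ideal of elements of $J$ whose additive order is a power of
$p$. Put
\[
 H=\{h\in J_p:\alpha(h)=\alpha(\zero)\text{ for all }\alpha\in\cT_1\}.
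\]
Since $\cT_1$ is closed under translation, $H$ is a subgroup. For $d\in\cB$,
the map $c\mapsto cd$ only rearranges and repeats entries of the table $c$.
Hence $c\mapsto\alpha(cd)$ lies in $\cT_1$ whenever $\alpha$ does, and
$H\cB\subseteq H$.

\begin{lemma}\label{lem:meets}
Every nonzero definable subgroup $A$ of $J_p$ contains a nonzero element of
$H$.
\end{lemma}

\begin{proof}
We first prove the identity
\begin{equation}\label{eq:vanish}
 \sum_{v\in A}\alpha(v)=0\qquad\text{for every }\alpha\in\cT_1.
\end{equation}
Put $n=|A|$, a power of $p$, and $\lambda=\prod_{v\in A}\alpha(v)$. For
$v\in A$,
\[
 \prod_{a,h\in A}\partial_a\partial_h\alpha(v)=\lambda^{-n}\alpha(v)^{n^2}.
\]
Since $n$ is prime to $N$, a positive power of this product is a constant
multiple of $\alpha^{-1}$ on $A$. If the sum in \eqref{eq:vanish} were
nonzero, Lemma~\ref{lem:second} would give $\sum_{v\in A}1\ne0$. This is
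false, because $p$ divides $n$.

Each $v\in A$ defines a character $\alpha\mapsto\alpha(v)$ of $\cT_1$. By
\eqref{eq:vanish} and Fact~\ref{fact:dedekind}, every character that occurs
does so a multiple of $p$ times. In particular, some $h\ne\zero$ defines the
same character as $\zero$.
\end{proof}

\begin{lemma}\label{lem:shear}
If $H$ contains a nonzero nilpotent element, then $\cF$ has a shear.
\end{lemma}

\begin{proof}
Pass to the last nonzero power of this element, and multiply it by a suitable
power of $p$. This gives $h\in H$ with $h\ne\zero$, $h^2=\zero$ and
$ph=\zero$. Put $b=\bar h=(-h)+\one$, so that $b\ne\one$.

For $g,g'\in J$, distributivity gives
$(g+\one)(g'+\one)=(gg'+g+g')+\one$. Hence $b^j=(-jh)+\one$. Thus
$b^p=\one$, which means that $\pi_y^p=\id$ for all $y$. Also
$b^{-1}=h+\one$, so $\overline{b^{-1}}=-h$.

The polymorphism $(x,y,z)\mapsto b(b^{-1}(y,x),z)=\pi_z\pi_x^{-1}(y)$ has
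minors $b(-h)=-h$ and $\one$. It is therefore $t_{-h}$. By
Lemma~\ref{lem:ring}(2), its $p$th iterate in $y$ is the identity. This proves
the first condition of Definition~\ref{def:shear}.

Let $f\in\cF$ and $x,y\in\supp f$. The function $\alpha(c)=f(c(y,x))$ on $\cB$
belongs to $\cT_1$. Hence $f(b(x,y))=\alpha(h)=\alpha(\zero)=f(x)$. The
permutation $b(\cdot,y)$ maps $\supp f$ into itself, so it also preserves the
complement. This proves the second condition.
\end{proof}

\subsection{Tensor powers and sums that never vanish}

For groups of order prime to $p$, Lemma~\ref{lem:second} will show that a
whole family of partition functions is nonzero. We prove that this happens
only for constant weights.

\begin{proposition}\label{prop:nowhere}
Let $A$ be a finite abelian group of order prime to $p$. Let $U$ be a group of
functions $A\to K^\times$ that contains the constants and is closed under
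translation. Suppose that every instance on $A$ with equations $x+y=z$ and
unary weights from $U$ has a nonzero partition function. Then every $u\in U$
is constant.
\end{proposition}

\begin{proof}
Let $A_0$ be the subgroup of all $h$ such that $\partial_hu$ is constant for
every $u\in U$. Each of these constants is $1$, since $\sum_{x\in A}u(x)\ne0$.
So $U$ consists of functions on $\bar A=A/A_0$. Suppose $\bar A\ne0$.

Put $U_1=\{u\in U:u(0)=1\}$. By translation invariance, $U_1$ separates the
points of $\bar A$. Call a direct sum \emph{orthogonal} for a family of
weights if every weight at a point is the product of its values at the
components of that point. Choose an orthogonal decomposition
$\bar A=A_1\oplus\cdots\oplus A_r$ for $U_1$ with as many nonzero summands as
possible. No $A_i$ has a proper orthogonal decomposition. The sum of
$u\in U_1$ over $\bar A$ is the product of its sums over the $A_i$. Hence
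every $u\in U$ has a nonzero sum over each $A_i$.

\emph{Models.}
A \emph{model} is an abelian group $C$ of order prime to $p$, with weights
$(w_u)_{u\in U_1}$ of the following form. There is a surjective homomorphism
from $C$ to $\bar C=X_1\oplus\cdots\oplus X_s$, where $s\ge1$ and each $X_j$
is a copy of some $A_i$. There are powers $q_j$ of $p$ such that
\[
 w_u(c)=\prod_{j=1}^su(c_j)^{q_j},
\]
where $(c_1,\ldots,c_s)$ is the image of $c$. The weights on $\bar C$ have two
properties, both checked one summand at a time:
\begin{enumerate}
\item[(a)] if $\partial_hw_u$ is constant for every $u$, then $h=0$;
\item[(b)] $\sum_{c\in\bar C}\partial_hw_u(c)\ne0$ for all $h$ and $u$.
\end{enumerate}

An instance with weights from $U_1$ can be evaluated in a model by using $w_u$
for $u$. The tensor power $A^N$, with $w_u(c)=\prod_{i=1}^Nu(c_i)$, is a
model. The value of an instance there is the $N$th power of its value on $A$,
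which is $1$. Let $C$ be a model of least order in which every instance has
value $1$. We shall construct a smaller one.

\emph{An automorphism of order $p$.}
Take a variable $x_c$ for each $c\in C$ and all equations
$x_c+x_d=x_{c+d}$. The solutions are the endomorphisms $\varphi$ of $C$. Add
any multiset $E$ of constraints of the forms $w_u(x_c)$ and $x_c+x_c=x_c$. Let
$\chi_\varphi(E)$ be their product at the solution $\varphi$. Each
$\chi_\varphi$ is a character of the monoid of these multisets, and
\[
 \sum_\varphi\chi_\varphi=1=\chi_0 .
\]
We have $\chi_\varphi=\chi_{\id}$ exactly when $\varphi$ is injective and
preserves every $w_u$. In particular $\chi_0\ne\chi_{\id}$. By
Fact~\ref{fact:dedekind}, the group of weight-preserving automorphisms has
order divisible by $p$. Let $\sigma$ be an element of order $p$ in this group.

Every instance has the same value on the proper subgroup $\Fix(\sigma)$ as on
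$C$, since the other assignments form orbits of size $p$. It remains to show
that $\Fix(\sigma)$ is a model. By (a), the kernel of $C\to\bar C$ is the set
of common periods of the weights. So $\sigma$ acts on $\bar C$.

\emph{The automorphism permutes the summands.}
Let $X=X_j$, and let $Y$ be the sum of the other summands. Let
$\bar C=X'\oplus Y'$ be any orthogonal decomposition. Take $x\in X$ and write
$x=x'+y'$ accordingly. For $y\in Y$ and $w=w_u$,
\[
 1=\partial_y\partial_xw=(\partial_y\partial_{x'}w)(\partial_y\partial_{y'}w).
\]
The first factor depends only on the $X'$-coordinate, and the second only on
the $Y'$-coordinate. Hence both are constant. By (b), translation cannot
multiply $\partial_{x'}w$ by a constant other than $1$. So
$\partial_y\partial_{x'}w=1$.

Now write $x'=x_1+y_1$ with $x_1\in X$ and $y_1\in Y$. Then
$\partial_y\partial_{y_1}w=1$ for all $y\in Y$. Since $\partial_{y_1}w$
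depends only on the $Y$-coordinate, it is constant. By (a), $y_1=0$. Thus
$x',y'\in X$, and $X=(X\cap X')\oplus(X\cap Y')$ is an orthogonal
decomposition. It follows that $X\subseteq X'$ or $X\subseteq Y'$.

Apply this with $X'=\sigma X_i$ and $Y'=\bigoplus_{l\ne i}\sigma X_l$ for each
$i$. The subgroups $Y'$ have zero intersection, so $X_j\subseteq\sigma X_i$
for some $i$. The same argument for $\sigma^{-1}$ shows that equality holds.

\emph{The fixed subgroup.}
If $\sigma X_j=X_j$, then $u(\sigma c)^{q_j}=u(c)^{q_j}$ for all $c\in X_j$
and $u\in U_1$. Since $U_1$ separates points, $\sigma$ fixes $X_j$ pointwise.
An orbit of $p$ summands through $X_j$ contributes the fixed elements
$c+\sigma c+\cdots+\sigma^{p-1}c$ for $c\in X_j$. They form a copy of $X_j$
with weights $u(c)^{pq_j}$. So the fixed subgroup of $\bar C$ has the required
form. Each fiber of $C\to\bar C$ has size prime to $p$, so every fixed point
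of $\bar C$ lifts to a fixed point of $C$. Hence $\Fix(\sigma)$ is a smaller
model, a contradiction.
\end{proof}

\section{From coset supports to quadratic functions}\label{sec:quadratic}

We now treat the case in which $m$ is a polymorphism. By Fact~\ref{fact:gumm},
each sort is then an abelian group with $m(x,y,z)=x-y+z$. Every nonempty
definable set is closed under $m$, so it is a coset. Moreover, $J=\cB$ is a
finite ring with identity.

\begin{proposition}\label{prop:quadratic}
If $m$ is a polymorphism and $\cF$ has no shear, then $\cF$ is quadratic.
\end{proposition}

\begin{proof}
Choose an integer $n$ such that multiplication by $n$ projects each sort, and
the additive group of $\cB$, onto its $p$-primary part. Then
$\varepsilon_0=n\one$ is the identity of the ring $J_p$, and
$\varepsilon_0(y,x)=x+n(y-x)$. We treat the $p$-primary directions first.

By Lemma~\ref{lem:shear}, the right ideal $H$ has no nonzero nilpotent
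element. Choose an idempotent $\varepsilon\in H$, possibly zero, with
$\varepsilon\cB$ maximal. Suppose $\varepsilon\ne\varepsilon_0$. The subgroup
$\{c\in J_p:c\varepsilon=\zero\}$ is definable and contains
$\varepsilon_0-\varepsilon$. By Lemma~\ref{lem:meets}, it contains a nonzero
element of $H$. A power of this element is a nonzero idempotent $\eta\in H$
with $\eta\varepsilon=\zero$.

Put $\varepsilon'=\varepsilon+\eta-\varepsilon\eta\in H$. Then
$\varepsilon'\varepsilon=\varepsilon$ and $\varepsilon'\eta=\eta$, so
$\varepsilon'$ is idempotent and $\varepsilon'\cB$ contains $\varepsilon\cB$
and $\eta$. If $\eta\in\varepsilon\cB$, then
$\eta=\eta\varepsilon\eta=\zero$. So $\varepsilon'\cB$ is strictly larger than
$\varepsilon\cB$, a contradiction. Hence $\varepsilon_0\in H$.

Let $f\in\cF$ be nonzero, with support a coset of $V$. For $x\in\supp f$ and
$d\in V$, apply the definition of $H$ to $\alpha(c)=f(c(x+d,x))$. This gives
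\begin{equation}\label{eq:pinvariant}
 f(x+nd)=f(x).
\end{equation}

For the remaining directions, let $A=\{c\in\cB^3:nc=0\}$. It is a definable
group of order prime to $p$. Let $U$ be generated by the constants and the
functions $\partial_a\partial_h\alpha$ on $A$, where $\alpha\in\cT_3$ and
$a,h\in A$. The solutions of a system of equations $x+y=z$ over $A$ form a
definable group, whose order is nonzero in $K$. Apply Lemma~\ref{lem:second}
with $\beta$ the indicator of this group. It shows that the hypothesis of
Proposition~\ref{prop:nowhere} holds. So all members of $U$ are constant, and
third differences of members of $\cT_3$ along $A$ equal $1$.

For $x\in\supp f$ and $d_1,d_2,d_3\in V$, the function
\[
 \alpha(c_1,c_2,c_3)=f\Bigl(x+\sum_{i=1}^3\bigl(c_i(x+d_i,x)-x\bigr)\Bigr)
\]
belongs to $\cT_3$. Take its third difference at $0$, with the $i$th direction
equal to $\one-\varepsilon_0$ in coordinate $i$ and $\zero$ elsewhere. We
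obtain $\partial_{(1-n)d_1}\partial_{(1-n)d_2}\partial_{(1-n)d_3}f(x)=1$. By
\eqref{eq:pinvariant}, this equals
$\partial_{d_1}\partial_{d_2}\partial_{d_3}f(x)$.
\end{proof}

\begin{theorem}\label{thm:hard}
If Procedure~\ref{proc} rejects $\cF$, then $\CSP{\cF}$ is $\sP$-hard.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:up}, we may assume that $\cF$ has no shear and is not
quadratic. By Proposition~\ref{prop:quadratic}, $m$ is not a polymorphism.
Take $P=P_0\sqcup P_1$ from Proposition~\ref{prop:nand}.

Suppose $p$ divides $|P_0|$. Then $P_0\cap J_p$ is a nonzero subgroup of
nilpotent elements. It is definable, by an equation $p^jc=\zero$. Lemmas
\ref{lem:meets} and~\ref{lem:shear} give a shear, a contradiction. So
$|P_0|$ is nonzero in $K$.

Given a graph with $\ell$ vertices, take one table in $P$ for each vertex and
impose $S$ on each edge. An assignment satisfies these constraints exactly
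when the vertices sent to $P_1$ form an independent set. Since
$|P_0|=|P_1|$, the partition function is $|P_0|^\ell$ times the number of
independent sets. Fact~\ref{fact:is} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R$ as a product of local rings, and run Procedure~\ref{proc} on the
reduction of $\cF$ to each residue field. If every run accepts,
Theorem~\ref{thm:easy} computes each component of the partition function in
polynomial time. Otherwise, some run rejects. The value in that residue field
is a reduction of the value in $R$, and Theorem~\ref{thm:hard} gives hardness.
\end{proof}

\section{Groups and languages without constants}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Let $\cF$ consist of the constants and the graphs of $xy$ and
$m(x,y,z)=xy^{-1}z$. Any system of equations translates into $\cF$ using
uniquely determined auxiliary variables. It suffices to examine
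Procedure~\ref{proc} over $\mathbb F_p$. If $G$ is abelian, then $\cF$ is
quadratic. So assume that $G$ is nonabelian. Let $O$ be the subgroup generated
by the elements of order prime to $p$. It is the least normal subgroup of
$p$-power index.

Suppose $p$ does not divide $|Z(G)|$. A shear $b$ is a homomorphism
$G\times G\to G$, so $b(1,y)$ commutes with every $b(x,1)$. Since $\pi_1$ is
onto, $b(1,y)$ is central. The map $\pi_y\pi_1^{-1}$ is multiplication by
$b(1,y)$, so $b(1,y)^p=1$ and hence $b(1,y)=1$. Then $b(x,y)=b(x,x)=x$. Thus
there is no shear, and the procedure rejects.

Suppose $O$ is nonabelian. At each stage, the sort containing $1$ is a
subgroup $L$. By Lemma~\ref{lem:classes}(3), the map
$y\mapsto\pi_y\pi_1^{-1}$ is an antihomomorphism from $L$ to a $p$-group. Its
kernel is the class of $1$. By induction, the sort containing $1$ always
contains $O$. The language is therefore never quadratic, and the procedure
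rejects.

Finally, suppose $O$ is abelian and $C\le Z(G)$ has order $p$. The subgroup
$OC$ is abelian and normal, and $G/OC$ is a $p$-group. Choose normal subgroups
$G=L_0>\cdots>L_r=OC$ such that $L_i/L_{i+1}$ has order $p$ and is central in
$G/L_{i+1}$. Choose a homomorphism $\varphi_i:L_i\to C$ with kernel
$L_{i+1}$. It is invariant under conjugation by $G$.

When the sorts are the cosets of $L_i$, put
$b(x,y)=x\,\varphi_i(x^{-1}y)$. This is a homomorphism from
$\{(x,y):x^{-1}y\in L_i\}$ to $G$, and $b(x,x)=x$. So it preserves both graphs
and the constants. Since $C\le L_{i+1}$, we have
\[
 \pi_y^j(x)=x\,\varphi_i(x^{-1}y)^j,\qquad
 \pi_y\pi_z^{-1}(x)=x\,\varphi_i(z^{-1}y).
\]
Thus $b$ is a shear, and its classes are the cosets of $L_{i+1}$. After $r$
steps the sorts are the cosets of $OC$. In coordinates on this abelian group,
both graphs are given by affine equations. The language is then quadratic, and
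the procedure accepts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noconst}]
Let $D$ be the domain. An automorphism of $\cF$ is a permutation of $D$ that
preserves all function values. If there is one of order $p$, restrict $\cF$ to
its fixed set. This preserves all partition functions, and the fixed set is
closed under $m$. If it is empty, the problem is trivial. Repeating this step,
we may assume that the number $g$ of automorphisms is prime to $p$. We show
that adding the constants does not change the complexity. The corollary then
follows from Theorem~\ref{thm:main}.

Let $I$ be an instance with constants. Introduce a variable $x_a$ for each
$a\in D$, and replace every constraint $v=a$ by $m(v,v,v)=x_a$. Call the
result $I'$. For a map $\varphi:D\to D$ and a multiset $E$ of constraints on
the $x_a$, let $\chi_\varphi(E)$ be the product of $E$ at $x_a=\varphi(a)$.
These are characters. Since $\cF$ expresses equality, $\chi_\varphi=\chi_{\id}$
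exactly when $\varphi$ is an automorphism.

By Fact~\ref{fact:dedekind}, there are fixed multisets $E_i$ and scalars
$\lambda_i\in K$ such that $\sum_i\lambda_i\chi_\varphi(E_i)$ is $1$ for
automorphisms and $0$ for all other maps. Hence
$\sum_i\lambda_iZ(I'\cup E_i)=g\,Z(I)$, and we can divide by $g$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For equational languages, two mechanisms explain all tractability modulo an
integer: splitting the domain along shears, and evaluating quadratic sums. The
criterion is the same modulo $p$ and modulo every power of $p$.

Other languages have further tractable cases. Take $K=\mathbb F_3$ and the
domain $A\sqcup B$, where $|A|=2$ and $|B|=3$. Let $\cF$ contain the
constants, the relation that forbids exactly the pairs in $B\times B$, and a
unary weight with values $(1,-1)$ on $A$ and $(1,-1,-1)$ on $B$. Consider a
variable that is not fixed by a constant and carries $j$ copies of the weight.
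Its total weights on $A$ and $B$ are $(2,0)$ if $j$ is even and $(0,2)$ if $j$
is odd. So only one of $A$ and $B$ contributes for each variable, and
$\CSP{\cF}$ is computable in polynomial time.

This language has no Mal'tsev polymorphism, since the binary relation is not
rectangular. It also has no shear. The maps $\pi_y$ would have to preserve
$A$, $B$ and the weight, and no permutation of order three does so. A
classification of all languages must account for cancellation of this kind.

\section*{AI methodology statement}

This paper, including its proofs, was produced by an AI system. The proofs
have not been formalized or checked by machine.

\end{document}
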